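\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Hopf Algebras with Weakly Positive Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\ot}{\otimes}
\newcommand{\lt}{\triangleleft}
\newcommand{\rt}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GM}{\mathop{\rm GM}\nolimits}
\newcommand{\Av}{\mathop{\rm Av}\nolimits}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We prove that if the product and the coproduct of a finite dimensional complex Hopf algebra have non-negative structure constants in some basis, then the Hopf algebra is the bicrossproduct of a group factorization, and the basis is the standard one up to rescaling. Nothing is assumed about the signs of the unit, the counit or the antipode. In fact, non-negativity of the fusion operator suffices. We also classify positive bases in arbitrary dimension, where continuous parameters appear, and show that every invertible non-negative matrix satisfying the pentagon equation is a rescaled set-theoretic solution.
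\end{abstract}

\tableofcontents

\section{Introduction}

A basis of a Hopf algebra over ${\bf C}$ is called positive if all five structure maps have non-negative matrices in it. Lu, Yan and Zhu \cite{LYZ} proved that a finite dimensional Hopf algebra with a positive basis is the bicrossproduct $H(G;G_+,G_-)$ of Takeuchi \cite{T} and Majid \cite{Mj}, attached to a factorization $G=G_+G_-$ of a finite group. They observed that many natural bases are only nearly positive, meaning that the antipode is exempted. All their examples are infinite dimensional, and they left open whether this can happen in finite dimension.

In this paper, we extend their classification in two directions. The first theorem (Theorem \ref{main}) shows that in finite dimension every nearly positive basis is positive. The conditions on the unit and the counit can be dropped as well. Up to a common scalar factor of the basis, it is enough that the single operator $W(a\ot b)=\Delta(a)(1\ot b)$ has a non-negative matrix. To recognize a bicrossproduct, it is even enough to know this on one generating comodule and one generating module (Theorem \ref{gen}).

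The second theorem (Theorem \ref{infinite}) classifies positive bases with no restriction on the dimension. The statement of \cite{LYZ} does not carry over unchanged. The bases belonging to a given factorization are parametrized by the space $H^2(G_-,{\bf R})/\mathrm{res}\,H^2(G,{\bf R})$, which can be nonzero.

The closest later work is that of Colazzo and Janssens \cite{CJ}, who study bases $B$ for which $W$ permutes $B\ot B$. They reprove the finite dimensional classification from this viewpoint, and determine all such bases of group algebras. They conjecture that any Hopf algebra with such a basis has a positive basis, and prove this when the unit and the counit are non-negative. Theorem \ref{set} proves the conjecture. Finite bijective set-theoretic solutions of the pentagon equation were classified by Colazzo, Okni\'nski and Van Antwerpen \cite{COV}. Theorem \ref{pent} shows that, up to rescaling, there are no other invertible non-negative solutions.

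The main new step is that a non-negative fusion operator must be monomial. By a theorem of Etingof and Gelaki \cite{EG}, fusion operators have Jordan blocks of bounded size on all tensor powers. We show that a single superfluous positive entry would make these blocks arbitrarily large.

The paper is organized as follows. Section 2 contains the definitions and the classification theorems. Section 3 proves monomiality. Section 4 finds the groups, and Section 5 carries out the rescaling. The last two sections treat the pentagon equation and positivity on generators.

\section{Weakly Positive Bases}

The {\em fusion operator} of a Hopf algebra $H$ and its inverse are
\[
W(a\ot b)=a_{(1)}\ot a_{(2)}b,\qquad W^{-1}(a\ot b)=a_{(1)}\ot S(a_{(2)})b .
\]
Over ${\bf C}$, we call a basis $B$ {\em weakly positive} if the matrix of $W$ in $B\ot B$ is non-negative. This holds whenever the product and the coproduct have non-negative structure constants. It is not affected by multiplying all elements of $B$ by one nonzero complex number. By a {\em rescaling} we mean multiplying each element of $B$ by its own positive real number. A matrix is {\em monomial} if each row and each column has exactly one nonzero entry.

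Let $G=G_+G_-$ be a unique factorization of a group into two subgroups, with $G_+$ finite. For $s\in G_+$ and $u\in G_-$, write $su=({}^su)(s^u)$ with ${}^su\in G_-$ and $s^u\in G_+$. This gives a left action of $G_+$ on $G_-$ and a right action of $G_-$ on $G_+$, such that
\begin{equation}\label{match}
{}^s(uv)={}^su\;{}^{(s^u)}v,\qquad (st)^u=s^{({}^tu)}\,t^u .
\end{equation}
Conversely, two such actions determine the group $G$ and its factorization \cite{T}. Over any field, the Hopf algebra $H(G;G_+,G_-)$ has a basis $\{s,u\}$, which we identify with $G$ by $\{s,u\}\mapsto su$. Its operations are
\[
\{s,u\}\{t,v\}=\delta_{s^u,t}\{s,uv\},\qquad
\Delta\{s,u\}=\sum_{s's''=s}\{s',{}^{s''}u\}\ot\{s'',u\},
\]
\[
1=\sum_s\{s,e\},\qquad \epsilon\{s,u\}=\delta_{s,e},\qquad
S\{s,u\}=\{(s^u)^{-1},({}^su)^{-1}\}.
\]

\begin{thm}\label{main}
Let $B$ be a weakly positive basis of a finite dimensional Hopf algebra $H$ over ${\bf C}$. After multiplying $B$ by a nonzero complex number and rescaling, $(H,B)$ is isomorphic to $(H(G;G_+,G_-),G)$ for a unique finite group $G$ with factorization $G=G_+G_-$.

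If the product and the coproduct have non-negative structure constants, then the rescaling alone suffices, and $B$ is a positive basis.
\end{thm}

The theorem fails in infinite dimension, as the basis $x^n$ of ${\bf C}[x]$ with $x$ primitive shows. There we keep the condition on the antipode, and we need more models. Let $\omega:G_-\times G_-\to{\bf R}_{>0}$ be a normalized $2$-cocycle:
\[
\omega(u,v)\omega(uv,w)=\omega(v,w)\omega(u,vw),\qquad \omega(u,e)=\omega(e,u)=1.
\]
Pull it back along the Hopf algebra map $H(G;G_+,G_-)\to{\bf C}G_-$, $\{s,u\}\mapsto\delta_{s,e}u$, and let $H_\omega$ be the resulting cocycle deformation in the sense of Doi \cite{Do}. It has the same coalgebra and unit, and the product
\begin{equation}\label{deform}
\{s,u\}\{t,v\}=\delta_{s^u,t}\,\frac{\omega({}^su,{}^tv)}{\omega(u,v)}\,\{s,uv\}.
\end{equation}
The antipode of $\{s,u\}$ is multiplied by $\omega({}^su,({}^su)^{-1})/\omega(u^{-1},u)$. So $G$ is a positive basis of $H_\omega$.

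\begin{thm}\label{infinite}
Let $H$ be a Hopf algebra over ${\bf C}$ of any dimension, with a basis $B$ in which the product, the coproduct and the antipode are non-negative. After rescaling, $(H,B)$ is isomorphic to $(H_\omega,G)$ for a unique factorization $G=G_+G_-$ with $G_+$ finite, and some $\omega$.

There is an isomorphism $H_\omega\to H_{\omega'}$ multiplying each $\{s,u\}$ by a positive number if and only if $\log\omega$ and $\log\omega'$ have the same class in
\[
H^2(G_-,{\bf R})\,/\,\mathrm{res}\,H^2(G,{\bf R}).
\]
\end{thm}

For example, let $G_+={\bf Z}/2$ act on $G_-={\bf Z}^2$ by exchanging the coordinates, and let $G$ be the semidirect product. Then $H(G;G_+,G_-)$ is commutative. For $u=(a,b)$, $v=(c,d)$ and $q>0$, take $\omega(u,v)=q^{ad-bc}$. For $s\neq e$ we get $\{s,u\}\{s,v\}=q^{-2(ad-bc)}\{s,u+v\}$. So $H_\omega$ is not commutative when $q\neq1$.

The same analysis proves the conjecture of \cite{CJ} in a precise form.

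\begin{thm}\label{set}
Let $H$ be a Hopf algebra of any dimension over any field, with a basis $B$ such that $W$ maps $B\ot B$ into itself. After multiplying $B$ by one nonzero scalar, $(H,B)$ is isomorphic to $(H(G;G_+,G_-),G)$ with $G_+$ finite. In particular, all structure constants are then $0$ or $1$.
\end{thm}

\section{Monomiality of the Fusion Operator}

In this section, $H$ is finite dimensional over ${\bf C}$. For a finite dimensional right comodule $N$ and a finite dimensional left module $M$, define the invertible operator
\[
W_{N,M}(x\ot y)=x_{(0)}\ot x_{(1)}y
\]
on $N\ot M$. For $N=M=H$, this is $W$.

We use the following result \cite[Remark 2.2 and Corollary 2.4]{EG}. For a finite dimensional complex Hopf algebra $K$, put
\[
T_0(h)=\epsilon(h)1,\qquad T_j(h)=h_{(1)}S^{-2}(h_{(2)})\cdots S^{-2j+2}(h_{(j)}).
\]
There is a positive integer, the quasi-exponent of $K$, such that for each positive multiple $n$ of it, there is $L\geq1$ with
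\begin{equation}\label{qexp}
\sum_{k=0}^L(-1)^k\binom Lk T_{nk}=0.
\end{equation}
We remove the powers of $S$ by the known device of adjoining a pivotal element (see \cite{Sh}, \cite{Li}).

\begin{lem}\label{unip}
There are $n,L\geq1$, depending only on $H$, such that $(W_{N,M}^n-1)^L=0$ for all $N$ and $M$.
\end{lem}

\pf The antipode of $H$ has finite order \cite{R}. Let $K=H\rtimes\langle g\rangle$, where $g$ is grouplike, has the same order as $S^2$, and satisfies $ghg^{-1}=S^2(h)$. Then $S_K^2$ is conjugation by $g$. Therefore
\[
T_j(hg)=h_{(1)}\cdots h_{(j)}g^j\qquad(h\in H).
\]
Choose $n$ and $L$ so that (\ref{qexp}) holds in $K$ and $g^n=1$. Since
\[
W_{N,M}^j(x\ot y)=x_{(0)}\ot x_{(1)}\cdots x_{(j)}y,
\]
the lemma follows by evaluating (\ref{qexp}) on the elements $hg$. \done

\begin{prop}\label{mono}
Let $X$ and $Y$ be bases of $N$ and $M$. If the matrix of $W_{N,M}$ in $X\ot Y$ is non-negative, then it is monomial.
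\end{prop}

\pf Write $W=W_{N,M}$. All inequalities below are entrywise. Choose a nonzero term in the expansion of $\det W$. Keeping the entries of this term and replacing the others by $0$ gives a monomial matrix $\Sigma$ with $0\leq\Sigma\leq W$. Then
\[
W=\Sigma(1+F),
\]
where $F\geq0$ has zero diagonal. Suppose that $F$ has a positive entry, in row $p'$ and column $p$.

Take $n,L$ from Lemma \ref{unip}, and let $R=W_{N^{\ot L},M^{\ot L}}$. Let $W_{ij}$ denote $W$ acting on the $i$-th copy of $N$ and the $j$-th copy of $M$. By the definition of tensor products of modules and comodules,
\begin{equation}\label{grid}
R=(W_{11}\cdots W_{1L})(W_{21}\cdots W_{2L})\cdots(W_{L1}\cdots W_{LL}).
\end{equation}
The factors $W_{ij}$ and $W_{i'j'}$ commute when $i\neq i'$ and $j\neq j'$. Therefore
\[
R=D_2D_3\cdots D_{2L},\qquad D_k=\prod_{i+j=k}W_{ij}.
\]
Pair the $i$-th copy of $N$ with the $(L+1-i)$-th copy of $M$. Then
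\[
D_{L+1}=W^{\ot L}=\Sigma^{\ot L}(1+F_L),\qquad F_L=(1+F)^{\ot L}-1.
\]
The matrix $F_L$ is non-negative with zero diagonal. Changing the entries of $(p,\dots,p)$ to $p'$ one at a time gives a path of length $L$ along positive entries of $F_L$. So $F_L^L\neq0$.

Let $P$ and $Q$ be the monomial matrices obtained from $D_2\cdots D_{L+1}$ and $D_{L+2}\cdots D_{2L}$ by replacing every $W$ with $\Sigma$. Then $R\geq P(1+F_L)Q\geq PQ$. We use the first bound for the last factor of $R^n$, and the second bound for the other factors. This gives
\begin{equation}\label{bound}
R^n\geq(PQ)^n(1+Q^{-1}F_LQ).
\end{equation}

On the other hand, $R^n$ is non-negative and all its eigenvalues are $1$. An irreducible non-negative matrix has a simple Perron--Frobenius eigenvalue, so every irreducible diagonal block of $R^n$ has size one. Thus, after reordering the basis, $R^n=1+E$ with $E\geq0$ strictly triangular. The monomial matrix $(PQ)^n\leq R^n$ is then triangular, and hence diagonal. The off-diagonal part of (\ref{bound}) now says
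\[
E\geq(PQ)^n\,Q^{-1}F_LQ.
\]
The right side has the same positive positions as $Q^{-1}F_LQ$, so $E^L\neq0$. This contradicts Lemma \ref{unip}. Therefore $F=0$. \done

When $W_{N,M}$ is monomial, we define $x\lt y\in X$ and $x\rt y\in Y$ by requiring that $W_{N,M}(x\ot y)$ be a multiple of $(x\lt y)\ot(x\rt y)$. The next lemma is used only in Sections 6 and 7.

\begin{lem}\label{nondeg}
If $W_{N,M}$ is monomial, then $x\mapsto x\lt y$ is a permutation of $X$ for each $y$, and $y\mapsto x\rt y$ is a permutation of $Y$ for each $x$.
\end{lem}

\pf Transposing $W_{N,M}$ in the second factor gives the operator $x\ot\eta\mapsto x_{(0)}\ot(\eta\circ x_{(1)})$ on $N\ot M^*$. It has the inverse $x\ot\eta\mapsto x_{(0)}\ot(\eta\circ S^{-1}(x_{(1)}))$. Its matrix has only $|X||Y|$ nonzero entries, so it is monomial. These entries lie in the rows $(x\lt y,y)$ and the columns $(x,x\rt y)$. Hence both expressions define bijections of $X\times Y$. \done

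\section{Classification up to Rescaling}

In this section, $H$ is a Hopf algebra of any dimension over any field $k$, and $W$ is monomial in $B\ot B$. As in \cite{LYZ}, we find the two groups in the supports of the unit and the counit. Monomiality takes the place of positivity in ruling out cancellation.

We write $a\sim b$ if $a$ is a nonzero multiple of $b$. Since $xy=(\epsilon\ot\id)W(x\ot y)$, the product of two basis elements is a multiple, possibly zero, of a basis element. Write
\[
1=\sum_{s\in G_+}c_sb_s,\qquad d_s=c_sb_s,
\]
where $G_+$ is a finite index set, the $b_s\in B$ are distinct, and $c_s\neq0$.

\begin{lem}\label{plus}
The set $G_+$ has a group structure such that
\[
d_sd_t=\delta_{s,t}d_s,\qquad \Delta(d_s)=\sum_{s's''=s}d_{s'}\ot d_{s''},\qquad\epsilon(d_s)=\delta_{s,e}.
\]
For each $x\in B$, there are unique $\alpha_+(x),\beta_+(x)\in G_+$ with $d_{\alpha_+(x)}x=x=xd_{\beta_+(x)}$.
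\end{lem}

\pf For $y\in B$, we have
\[
\sum_sW(d_s\ot y)=W(1\ot y)=\sum_sd_s\ot y.
\]
The terms on the left are nonzero multiples of distinct basis elements. So each of them is one of the terms on the right:
\begin{equation}\label{unit}
W(d_s\ot y)=d_{s'}\ot y\quad\mbox{for some $s'$}.
\end{equation}
Applying $\epsilon\ot\id$, we see that left multiplication by $d_s$ is diagonal in $B$. Hence the $d_s$ commute, and $d_sd_t\in kd_s\cap kd_t$. Since their sum is $1$, they are orthogonal idempotents. This also gives $\alpha_+$.

By (\ref{unit}), $\Delta(d_s)=\sum_tW(d_s\ot d_t)$ is a combination of tensors $d_{s'}\ot d_t$. So the $d_s$ span a sub-bialgebra, which is the function algebra of a monoid structure on $G_+$. Since $0\neq W(d_e\ot d_t)=\sum_{st=e}d_s\ot d_t$, every $t$ has a left inverse. Thus $G_+$ is a group.

The nonzero elements among the $xd_t$ lie in the independent subspaces $Hd_t$, so they are multiples of distinct basis elements. Their sum is $x$, so there is exactly one of them. This gives $\beta_+$. \done

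We now normalize $B$. Replace each $b_s$ by $d_s$, and each $u\in B$ with $\epsilon(u)\neq0$ by $u/\epsilon(u)$. The two rules agree on $b_e$. Put
\[
G_-=\{u\in B:\epsilon(u)=1\}.
\]
Clearly $\alpha_+(u)=\beta_+(u)=e$ for $u\in G_-$.

For $x\in B$ and $t\in G_+$, we have $\Delta(x)(1\ot d_t)=W(x\ot d_t)\sim x'_t\ot x''_t$ for some $x'_t,x''_t\in B$, and $\beta_+(x''_t)=t$. Summing over $t$, we see that $\Delta(x)$ has exactly one term for each $t\in G_+$. From $\Delta(x)=\Delta(d_{\alpha_+(x)})\Delta(x)\Delta(d_{\beta_+(x)})$ we get
\begin{equation}\label{ab}
\alpha_+(x)=\alpha_+(x'_t)\alpha_+(x''_t),\qquad
\beta_+(x)=\beta_+(x'_t)\beta_+(x''_t).
\end{equation}
Only the term $t=e$ can survive $\id\ot\epsilon$, and only the term $t=\beta_+(x)$ can survive $\epsilon\ot\id$. So the counit axiom gives elements $\alpha_-(x),\beta_-(x)\in G_-$ such that
\begin{equation}\label{minus}
\begin{array}{l}
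\Delta(x)(1\ot d_e)=x\ot\beta_-(x),\\[1mm]
\Delta(x)(d_e\ot1)=\Delta(x)(1\ot d_{\beta_+(x)})=\alpha_-(x)\ot x .
\end{array}
\end{equation}
If $\beta_+(x)=e$, these two terms coincide, so $x=\alpha_-(x)=\beta_-(x)$. In particular,
\begin{equation}\label{Gminus}
G_-=\{x\in B:\beta_+(x)=e\}.
\end{equation}

\begin{lem}\label{prod}
For $x,y\in B$, we have $xy\neq0$ if and only if $\beta_+(x)=\alpha_+(y)$. In this case, $xy\sim z$ for an element $z\in B$ with
\[
\alpha_+(z)=\alpha_+(x),\qquad\beta_+(z)=\beta_+(y),
\]
\[
\alpha_-(z)=\alpha_-(x)\alpha_-(y),\qquad\beta_-(z)=\beta_-(x)\beta_-(y).
\]
\end{lem}

\pf If $\beta_+(x)\neq\alpha_+(y)$, then $xy=0$ by Lemma \ref{plus}. Otherwise (\ref{minus}) gives
\begin{equation}\label{Wxy}
W(x\ot y)=\alpha_-(x)\ot xy,
\end{equation}
so $xy\neq0$. The formulas for $\alpha_+$ and $\beta_+$ are clear. Next,
\[
\Delta(xy)(1\ot d_e)=\Delta(x)(y\ot\beta_-(y))=\Delta(x)(1\ot d_e)(y\ot\beta_-(y))=xy\ot\beta_-(x)\beta_-(y).
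\]
This gives the formula for $\beta_-$. The one for $\alpha_-$ follows in the same way, using $d_e\ot1$. \done

\begin{lem}\label{coord}
For $x\in B$ and $t\in G_+$, we have
\begin{equation}\label{three}
\beta_-(x''_t)=\beta_-(x),\qquad\beta_-(x'_t)=\alpha_-(x''_t),\qquad\alpha_-(x'_t)=\alpha_-(x).
\end{equation}
Moreover, $G_-$ is a group under the product of $H$, and $(\alpha_+,\beta_-):B\to G_+\times G_-$ is a bijection.
\end{lem}

\pf Multiply both sides of
\begin{equation}\label{coass}
(\Delta\ot\id)\Delta(x)=(\id\ot\Delta)\Delta(x)
\end{equation}
on the right by $1\ot1\ot d_e$, by $1\ot d_e\ot1$, and by $d_e\ot1\ot1$. By (\ref{minus}), the results are the three equalities in (\ref{three}).

We first show that $(\beta_+,\beta_-)$ is a bijection. For $u\in G_-$, the element $u''_t$ is mapped to $(t,u)$. Conversely, suppose $x$ is mapped to $(t,u)$, and multiply (\ref{coass}) on the right by $1\ot d_{t^{-1}}\ot d_t$. The left side becomes $\Delta(\alpha_-(x))(1\ot d_{t^{-1}})\ot x$. On the right side, by (\ref{ab}), only the term $x\ot u$ of $\Delta(x)$ contributes, and it gives a nonzero multiple of $x\ot u'_t\ot u''_t$. Therefore $x=u''_t$.

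By Lemma \ref{prod}, the product up to scalars makes $B$ a category. Its objects are the elements of $G_+$, its identities are the $d_s$, and $x$ is an arrow from $\alpha_+(x)$ to $\beta_+(x)$. Multiplying $S(u_{(1)})u_{(2)}=1$ on the right by $d_t$ gives $S(u'_t)u''_t\sim d_t$. So some basis element $y$ occurring in $S(u'_t)$ satisfies $yu''_t\sim d_t$. Thus every arrow has a left inverse, and $B$ is a groupoid.

By (\ref{Gminus}), $G_-$ is the group of arrows from $e$ to $e$. No scalars occur in its product, because $\epsilon$ is multiplicative. By Lemma \ref{prod}, $\beta_-$ is a functor to this group. Inversion of arrows exchanges $\alpha_+$ and $\beta_+$, and inverts $\beta_-$. So $(\alpha_+,\beta_-)$ is also a bijection. \done

Let $\{s,u\}$ be the basis element with $\alpha_+=s$ and $\beta_-=u$. Then $\{s,e\}=d_s$ and $\{e,u\}=u$. Define
\[
s^u=\beta_+\{s,u\},\qquad{}^su=\alpha_-\{s,u\}.
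\]
Lemma \ref{prod} says that $\{s,u\}\{s^u,v\}\sim\{s,uv\}$, that $s^u$ is a right action, and that the first relation in (\ref{match}) holds. By (\ref{ab}) and (\ref{three}), the terms of $\Delta\{s,u\}$ are multiples of $\{s',{}^{s''}u\}\ot\{s'',u\}$ with $s's''=s$. Each $s''$ occurs once, since $t=(s'')^u$ runs through $G_+$. The last equalities in (\ref{three}) and (\ref{ab}) then say that ${}^su$ is a left action and that the second relation in (\ref{match}) holds.

We have obtained a factorization $G=G_+G_-$. It depends only on which structure constants are nonzero, and for the models of Section 2 it is the given one. This proves the uniqueness of the factorization in our theorems.

\begin{prop}\label{shape}
Suppose $W$ is monomial in $B\ot B$, with nonzero entries in a subgroup $\Gamma$ of $k^\times$. After multiplying $B$ by the scalar $c_e$, and then each basis element by an element of $\Gamma$, the unit and the counit are those of $H(G;G_+,G_-)$, and
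\begin{eqnarray*}
\{s,u\}\{t,v\}&=&\delta_{s^u,t}\,\lambda(s;u,v)\{s,uv\},\\
\Delta\{s,u\}&=&\sum_{s's''=s}\mu(s',s'';u)\,\{s',{}^{s''}u\}\ot\{s'',u\}.
\end{eqnarray*}
The functions $\lambda$ and $\mu$ take values in $\Gamma$, and equal $1$ when any argument is $e$.
\end{prop}

\pf In the original basis, for $u\in B$ with $\epsilon(u)\neq0$, we have
\[
W(b_s\ot b_s)=\frac{c_e}{c_s}\,b_e\ot b_s,\qquad W(u\ot b_e)=\frac1{c_e\epsilon(u)}\,u\ot u .
\]
So the normalizing factors $c_s$ and $1/\epsilon(u)$ lie in $c_e\Gamma$. Multiplying the whole basis by $c_e$ does not change the matrix of $W$. The remaining factors lie in $\Gamma$, so the nonzero entries of $W$ stay in $\Gamma$. The values of $\lambda$ are entries of $W$ by (\ref{Wxy}), and the values of $\mu$ are the coefficients of $W(x\ot d_t)$. The last assertion follows from Lemma \ref{plus}, from (\ref{minus}), and from the multiplicativity of $\epsilon$. \done

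\noindent{\em Proof of Theorem \ref{set}}: Since $W$ is invertible, it permutes $B\ot B$. Apply Proposition \ref{shape} with $\Gamma=\{1\}$. \done

\section{Rescaling}

Now let $k={\bf C}$ and $\Gamma={\bf R}_{>0}$ in Proposition \ref{shape}. The pair $(\lambda,\mu)$ is the data of an abelian extension, and the quotient in Theorem \ref{infinite} is what Kac's exact sequence predicts (see \cite{Ma}). We give a direct argument by averaging, which also replaces the deformation argument of \cite{LYZ}.

Write $\GM_s$ for the geometric mean over $s\in G_+$. Suppose $G_+$ acts on a set $Z$, and a positive function $\phi$ satisfies $\phi(st;z)=\phi(s;t\cdot z)\phi(t;z)$. Taking $\GM_s$, we find that $\psi(z)=\GM_s\phi(s;z)^{-1}$ satisfies
\begin{equation}\label{avg}
\phi(t;z)=\frac{\psi(t\cdot z)}{\psi(z)},\qquad\GM_t\psi(t\cdot z)=1.
\end{equation}
We let $G_+$ act on $G_-^n$ by applying $u\mapsto{}^su$ to each partial product $u_1\cdots u_i$ of $(u_1,\dots,u_n)$. By (\ref{match}),
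\[
s\cdot(u,v)=({}^su,{}^{(s^u)}v).
\]

\begin{lem}\label{resc}
After a rescaling, $(H,B)$ is $(H_\omega,G)$ for a normalized cocycle $\omega$.
\end{lem}

\pf Coassociativity says
\[
\mu(s_1s_2,s_3;u)\,\mu(s_1,s_2;{}^{s_3}u)=\mu(s_1,s_2s_3;u)\,\mu(s_2,s_3;u).
\]
Put $\kappa(s,u)=\GM_t\mu(t,s;u)$. The geometric mean over $s_1$ gives
\[
\kappa(s_3,u)\,\kappa(s_2,{}^{s_3}u)=\kappa(s_2s_3,u)\,\mu(s_2,s_3;u).
\]
So replacing $\{s,u\}$ by $\kappa(s,u)\{s,u\}$ makes $\mu=1$. It preserves the normalization, since $\kappa(e,u)=\kappa(s,e)=1$.

The multiplicativity of $\Delta$ now says $\lambda(st;p)=\lambda(s;t\cdot p)\lambda(t;p)$ for $p\in G_-^2$. By (\ref{avg}), there is a positive function $\omega$ with
\[
\lambda(s;p)=\frac{\omega(s\cdot p)}{\omega(p)},\qquad\GM_s\omega(s\cdot p)=1,\qquad\omega(u,e)=\omega(e,u)=1.
\]
This is the product (\ref{deform}). It remains to show that $\omega$ is a cocycle.

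If $s\cdot(u,v,w)=(u',v',w')$, then
\[
\begin{array}{ll}
s\cdot(u,v)=(u',v'),\quad& s\cdot(uv,w)=(u'v',w'),\\
s^u\cdot(v,w)=(v',w'),& s\cdot(u,vw)=(u',v'w').
\end{array}
\]
Therefore the associativity relation $\lambda(s;u,v)\lambda(s;uv,w)=\lambda(s^u;v,w)\lambda(s;u,vw)$ becomes
\[
\frac{\omega(u,v)\omega(uv,w)}{\omega(v,w)\omega(u,vw)}=\frac{\omega(u',v')\omega(u'v',w')}{\omega(v',w')\omega(u',v'w')}.
\]
Take $\GM_s$. Each of the four factors on the right has geometric mean $1$, because $s\mapsto s^u$ is a bijection. So the left side is $1$. \done

For $\varphi:G_-\to{\bf R}_{>0}$, put $\delta\varphi(u,v)=\varphi(u)\varphi(v)/\varphi(uv)$.

\begin{lem}\label{equiv}
A rescaling of the basis turns $H_\omega$ into $H_{\omega'}$ if and only if $\omega/\omega'$ is the product of a coboundary $\delta\varphi$ and a $G_+$-invariant cocycle.
\end{lem}

\pf A rescaling $\kappa$ keeps $\mu=1$ exactly when $\kappa(st,u)=\kappa(s,{}^tu)\kappa(t,u)$. By (\ref{avg}), this means $\kappa(s,u)=\varphi(u)/\varphi({}^su)$ for some $\varphi$, and we may assume $\varphi(e)=1$. Such a rescaling multiplies $\lambda(s;p)$ by $\delta\varphi(p)/\delta\varphi(s\cdot p)$. So it replaces $\omega$ by $\omega/\delta\varphi$. Finally, two cocycles give the same product (\ref{deform}) exactly when their ratio is $G_+$-invariant. \done

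\noindent{\em Proof of Theorem \ref{main}}: By Proposition \ref{mono} with $N=M=H$, the operator $W$ is monomial. By Proposition \ref{shape} and Lemma \ref{resc}, we reach $(H_\omega,G)$. Since $G_-$ is finite, we may let $\varphi(u)$ be the geometric mean of $\omega(u,w)$ over $w\in G_-$. The cocycle identity gives $\omega=\delta\varphi$. By Lemma \ref{equiv}, a further rescaling makes $\omega=1$.

If the product is non-negative, then $b_e^2=c_e^{-1}b_e$ shows that $c_e>0$. So multiplication by $c_e$ is itself a rescaling. \done

\noindent{\em Proof of Theorem \ref{infinite}}: Both $W$ and $W^{-1}$ are non-negative. So $W$ is an automorphism of the convex cone spanned by $B\ot B$, and permutes its extreme rays. Thus $W$ is monomial. Again $c_e>0$, and the first assertion follows from Proposition \ref{shape} and Lemma \ref{resc}.

For the second, identify $G_-$ with $G/G_+$. Then $s\in G_+$ acts by $u\mapsto{}^su$. Since $G_+$ is finite, the modules ${\bf R}[(G/G_+)^{n+1}]$, with the simplicial boundary maps, form a projective resolution of ${\bf R}$ over ${\bf R}G$. Its restriction to $G_-$ is the standard resolution. So the $G_+$-invariant real cochains on $G_-$ compute $H^*(G,{\bf R})$, and their inclusion into all cochains induces the restriction map. Now take logarithms in Lemma \ref{equiv}. \done

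\section{Non-negative Solutions of the Pentagon Equation}

Fusion operators satisfy the pentagon equation
\begin{equation}\label{penta}
W_{23}W_{12}=W_{12}W_{13}W_{23}.
\end{equation}
In this section, we start from this equation alone.

\begin{thm}\label{pent}
Let $V$ be a complex vector space with a finite basis $X$. Let $W$ be an invertible operator on $V\ot V$ satisfying $(\ref{penta})$, whose matrix in $X\ot X$ is non-negative. Then after rescaling $X$, the operator $W$ permutes $X\ot X$.
\end{thm}

\pf We use a theorem of Davydov \cite{Da} and Militaru \cite[Section 2]{Mi}, which follows the construction of Baaj and Skandalis \cite{BS}. For any invertible solution of (\ref{penta}) on a finite dimensional space, the operators $(\xi\ot\id)(W)$, $\xi\in{\rm End}(V)^*$, form a unital subalgebra $H$ of ${\rm End}(V)$. It is a Hopf algebra with $(\id\ot\Delta)W=W_{12}W_{13}$ and $(\id\ot\epsilon)W=1$. Thus $V$ is a comodule and a module, and $W=W_{V,V}$. By Proposition \ref{mono}, $W$ is monomial.

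Abbreviate $x\rt y$ to $xy$, and write
\[
W(x\ot y)=e^{f(x,y)}(x\lt y)\ot(xy).
\]
For $x,y,z\in X$, put $x'=x\lt(yz)$ and $y'=y\lt z$. Then (\ref{penta}) says
\begin{equation}\label{p1}
x'\lt y'=x\lt y,\qquad x'y'=(xy)\lt z,\qquad x(yz)=(xy)z,
\end{equation}
\begin{equation}\label{p2}
f(x,y)+f(xy,z)=f(y,z)+f(x,yz)+f(x',y').
\end{equation}
Rescaling each $x$ by $e^{c(x)}$ adds to $f$ the function
\[
\partial c(x,y)=c(x)+c(y)-c(x\lt y)-c(xy).
\]
We need to show that $f$ has this form.

Let $\Av$ denote the arithmetic mean over $X$, and put $J\phi(x)=\Av_z\phi(x\lt z)$. Since $(y,z)\mapsto(yz,y\lt z)$ is a bijection, the first equality in (\ref{p1}) gives $J^2=J$. For real $\phi$ and $\psi=J\phi$, Lemma \ref{nondeg} then gives
\[
\sum_x\Av_z\big(\psi(x\lt z)-\psi(x)\big)^2=2\sum_x\psi(x)^2-2\sum_x\psi(x)J\psi(x)=0.
\]
So $J\phi$ is invariant under every map $x\mapsto x\lt z$.

Define $g$ by $f(x,y)=g(x\lt y,xy)$, and put $a(x)=\Av_zf(x,z)$. By (\ref{p1}), we have $f(x',y')=g(x\lt y,(xy)\lt z)$. Average (\ref{p2}) over $z$. Since $z\mapsto yz$ is a bijection by Lemma \ref{nondeg}, we get
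\[
(f-\partial a)(x,y)=a(x\lt y)+\Av_z\,g(x\lt y,(xy)\lt z).
\]
So after replacing $f$ by $f-\partial a$, the function $g$ is invariant under $\lt z$ in its second variable. This means
\begin{equation}\label{p3}
f(x',y')=f(x,y),
\end{equation}
and (\ref{p2}) reduces to $f(xy,z)=f(y,z)+f(x,yz)$.

Therefore the invertible operators $\rho(x):z\mapsto e^{f(x,z)}\,xz$ satisfy $\rho(x)\rho(y)=\rho(xy)$. They form a finite group of non-negative monomial matrices. By averaging, this group preserves a linear form with positive values $e^{b(z)}$ on $X$. That is, $f(x,z)=b(z)-b(xz)$. Substituting this into the left side of (\ref{p3}) gives
\[
f(x,y)=b(y\lt z)-b((xy)\lt z).
\]
Averaging over $z$, we get $f(x,y)=Jb(y)-Jb(xy)$. Since $Jb(x)=Jb(x\lt y)$, we conclude that $f=\partial(Jb)$. \done

Together with \cite{COV}, this gives the complete list of invertible non-negative matrix solutions of the pentagon equation.

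\section{Positivity on Generators}

Proposition \ref{mono} does not require $N$ and $M$ to be regular. This leads to a criterion that involves only generators of $H$ and $H^*$.

\begin{thm}\label{gen}
A finite dimensional Hopf algebra $H$ over ${\bf C}$ is isomorphic to some $H(G;G_+,G_-)$ if and only if it has a comodule $N$ and a module $M$, with finite bases $X$ and $Y$, such that
\begin{enumerate}
\item the matrix coefficients of $N$ generate the algebra $H$;
\item $H$ acts faithfully on $T=\bigoplus_{q\geq0}M^{\ot q}$;
\item the matrix of $W_{N,M}$ in $X\ot Y$ is non-negative.
\end{enumerate}
\end{thm}

\pf For necessity, take $N=M=H$. For sufficiency, we construct a basis to which Theorem \ref{main} applies.

The tensor powers of $N$ have bases of words $w$ in $X$, and $T$ has a basis of words $v$ in $Y$. By Proposition \ref{mono} and the expansion (\ref{grid}), which holds for any numbers of factors, each $W_{N^{\ot p},M^{\ot q}}$ is non-negative and monomial. So $w\lt v$ and $w\rt v$ are defined, and Lemma \ref{nondeg} applies to them.

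Write the coaction as $w\mapsto\sum_{w'}w'\ot a_{w'w}$, and put $h_w=\sum_{w'}a_{w'w}$. The $a_{w'w}$ span $H$, and
\begin{equation}\label{hw}
h_wh_{\tilde w}=h_{w\tilde w},\qquad\Delta(h_w)=\sum_{w'}h_{w'}\ot a_{w'w}.
\end{equation}
The element $h_w$ sends $v$ to a positive multiple of $w\rt v$. So it acts on $T$ by a monomial matrix, and is invertible in $H$ by faithfulness.

Let $A$ be the subalgebra of elements of $H$ that act diagonally on $T$. For $a\in A$, the element $\Delta(a)$ acts diagonally on $T\ot T$. The matrix coefficients of $T$ span $H^*$, so $\Delta(a)\in A\ot A$. As in Lemma \ref{plus}, $A$ is the function algebra of a finite group, with minimal idempotents $d_s$. Each word $v$ determines a character $|v|$ of $A$. Every character arises in this way, and $|v'v|=|v'||v|$.

Looking at the action on $T$, we see the following.
\begin{itemize}
\item $h_w^{-1}a_{w'w}$ is a diagonal projection, and hence a sum of some of the $d_s$.
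\item Conjugation by $h_w$ preserves $A$, and hence permutes the $d_s$.
\item If $w$ and $\tilde w$ induce the same permutation of words, then $h_w^{-1}h_{\tilde w}$ is a positive combination of the $d_s$.
\end{itemize}
Choose a set $\Omega$ containing one word $w$ for each permutation $v\mapsto w\rt v$ that occurs. By these facts and (\ref{hw}), the elements $h_wd_s$ with $w\in\Omega$ span $H$. Their products and coproducts are non-negative combinations of such elements and of their tensor products. It remains to prove linear independence.

Let $\Omega_0\subset\Omega$ be finite. Say that $v$ separates $w$ and $\tilde w$ if $w\rt v\neq\tilde w\rt v$. Each pair in $\Omega_0$ is separated by some word. We have
\[
w\rt(v'v)=\big((w\lt v)\rt v'\big)(w\rt v),\qquad w\lt(v'v)=(w\lt v)\lt v'.
\]
By Lemma \ref{nondeg}, for each $v$ there is $j\geq1$ with $w\lt v^j=w$ for all $w\in\Omega_0$. Then $v'v^j$ separates every pair that is separated by $v$ or by $v'$. By induction, one word $v$ separates all pairs in $\Omega_0$. Adding a prefix preserves this property, and lets us make $|v|$ equal to any given $s$.

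Now apply a relation $\sum_{w\in\Omega_0,\,t}c_{w,t}h_wd_t=0$ to this word. We get $\sum_wc_{w,s}h_wv=0$, where the $h_wv$ are nonzero multiples of distinct words. So all $c_{w,s}$ vanish. \done

\begin{thebibliography}{COV}

\bibitem[BS]{BS} S. Baaj and G. Skandalis, Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 425--488.

\bibitem[CJ]{CJ} I. Colazzo and G. Janssens, On set-theoretic solutions of pentagon equation and positive basis Hopf algebras, arXiv:2601.22089.

\bibitem[COV]{COV} I. Colazzo, J. Okni\'nski and A. Van Antwerpen, Bijective solutions to the pentagon equation, arXiv:2405.20406.

\bibitem[Da]{Da} A. Davydov, Pentagon equation and matrix bialgebras, Comm. Algebra 29 (2001), 2627--2650.

\bibitem[Do]{Do} Y. Doi, Braided bialgebras and quadratic bialgebras, Comm. Algebra 21 (1993), 1731--1749.

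\bibitem[EG]{EG} P. Etingof and S. Gelaki, On the quasi-exponent of finite-dimensional Hopf algebras, Math. Res. Lett. 9 (2002), 277--287; arXiv:math/0109196.

\bibitem[Li]{Li} K. Li, Note on invariance and finiteness for the exponent of Hopf algebras, arXiv:2010.06872.

\bibitem[LYZ]{LYZ} J.-H. Lu, M. Yan and Y.-C. Zhu, On Hopf algebras with positive bases, J. Algebra 237 (2001), 421--445; arXiv:math/9911091.

\bibitem[Mj]{Mj} S. Majid, Physics for algebraists: non-commutative and non-cocommutative Hopf algebras by a bicrossproduct construction, J. Algebra 130 (1990), 17--64.

\bibitem[Ma]{Ma} A. Masuoka, Hopf algebra extensions and cohomology, in New Directions in Hopf Algebras, MSRI Publications 43, 2002.

\bibitem[Mi]{Mi} G. Militaru, Heisenberg double, pentagon equation, structure and classification of finite-dimensional Hopf algebras, J. London Math. Soc. 69 (2004), 44--64; arXiv:math/0009141.

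\bibitem[R]{R} D. Radford, The order of the antipode of a finite dimensional Hopf algebra is finite, Amer. J. Math. 98 (1976), 333--355.

\bibitem[Sh]{Sh} K. Shimizu, The pivotal cover and Frobenius--Schur indicators, J. Algebra 428 (2015), 357--402.

\bibitem[T]{T} M. Takeuchi, Matched pairs of groups and bismash products of Hopf algebras, Comm. Algebra 9 (1981), 841--882.

\end{thebibliography}

\end{document}
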